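\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\1}{\mathbf{1}}

\begin{document}
\title{\bf Continuum AB percolation with arbitrarily many phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a Poisson process of balls with random diameters in $\R^d$, $d\ge2$. Give each ball type A with probability $p$ and type B otherwise, and join intersecting balls of opposite type. We show that percolation need not become easier as $p$ approaches $1/2$. With finitely many diameters, the set of $p$ giving percolation can approximate any subset of $(0,1)$ symmetric about $1/2$. More strongly, after an affine change of scale the critical intensity can approximate any continuous symmetric function of $p$. With two diameters in high dimensions, $p=1/2$ can be the worst mixture, asymptotically by the largest possible factor. The main tool is a formula for the critical intensity of a dependent perturbation of the Gilbert graph, with an error quadratic in the size of the perturbation.
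\end{abstract}

\section{Introduction and statement of results}

In continuum AB percolation, due to Iyer and Yogeshwaran \cite{IY}, Poisson particles carry one of two labels, and bonds form only between nearby particles whose labels differ. One application is to wireless networks in which a device receives on the frequency used by devices of the other kind. For the older lattice model, see \cite{Grimm}.

Every path uses the two labels equally often. It is therefore natural to expect that, for a given total density, an even mixture is best, and that the proportions giving percolation form an interval centred at $1/2$. We show that no principle of this kind survives once the particles come in several sizes, even though the model remains isotropic, homogeneous and of finite range.

To set up the model, let $d\ge2$ and let $\nu$ be a finite non-zero measure on $(0,\infty)$ with bounded support. For $t>0$, take a Poisson process of closed balls whose centres and \emph{diameters} have intensity $t\,dx\,\nu(dD)$. Independently of everything else, each ball has type A with probability $p$ and type B with probability $q:=1-p$. Let $G(t,p,\nu)$ be the graph joining intersecting balls of opposite type. We say that a random graph \emph{percolates} if it has an infinite component with positive probability. For $G(t,p,\nu)$ this probability is then $1$, by ergodicity. Set
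$$
t_c(p,\nu):=\inf\{t: G(t,p,\nu)\text{ percolates}\}.
$$
Normalising $\nu$ to be a probability measure would only rescale $t$. Let $\la_c\in(0,\infty)$ be the critical intensity of the one-type Gilbert graph, in which Poisson points are joined when at most unit distance apart \cite{MR}.

The case $\nu=\delta_r$ is the model of \cite{IY}. It is shown there that for large $t$, percolation occurs for all $p$ in an interval about $1/2$. Penrose \cite{PenAB} proved a result equivalent to $p\,t_c(p,\delta_r)\to(2r)^{-d}\la_c$ as $p\downarrow0$, with an upper bound on the difference. Dereudre and Penrose \cite{DP} gave a lower bound. These results leave open the shape of the curve $p\mapsto t_c(p,\nu)$.

For every $\nu$ the curve is symmetric about $1/2$. Since adding balls cannot destroy percolation, it also satisfies
\begin{equation}\label{trivial}
t_c(1/2,\nu)\le 2\max(p,q)\,t_c(p,\nu).
\end{equation}
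Our first result, proved in Section \ref{secmany}, says that up to an affine change of scale, symmetry is the only constraint on its shape.

\begin{theo}\label{th1}
Let $d\ge2$. Let $\phi:[0,1]\to\R$ be continuous with $\phi(p)=\phi(1-p)$, let $I\subset(0,1)$ be compact, and let $\delta>0$. Then there exist a finitely supported $\nu$ and constants $t_0,s>0$ such that
\begin{align*}
(t_c(p,\nu)-t_0)/s&\ge\phi(p)-\delta\qquad\text{for all }p\in[0,1],\\
(t_c(p,\nu)-t_0)/s&\le\phi(p)+\delta\qquad\text{for all }p\in I.
\end{align*}
\end{theo}

\begin{coro}\label{cor1}
Let $d\ge2$ and $K\subset O\subset(0,1)$, with $K$ compact, $O$ open, and both symmetric about $1/2$. Then there exist a finitely supported $\nu$ and $t>0$ such that $G(t,p,\nu)$ percolates for every $p\in K$ and for no $p\notin O$.
\end{coro}

To obtain the corollary, take $\phi=-1$ on $K$ and $\phi=1$ off $O$, with $I=K$, $\delta=1/2$ and $t=t_0$. In particular, as $p$ increases from $0$ to $1/2$ at fixed intensity, the infinite component can appear and disappear as many times as we please, near any prescribed values of $p$.

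Our second result, proved in Section \ref{sectwo}, concerns just two diameters. Write $\pi_d$ for the volume of the ball of radius $1$ in $\R^d$, and $c_d:=2^{(3-d)/2}\pi_{d-1}/(d+1)$.

\begin{theo}\label{th2}
Let $p\in(0,1)$.

(i) Fix $d\ge2$ and $b>0$, and let $\nu_\eps=\delta_1+b\,\eps^{-(d+1)/2}\delta_\eps$. Then as $\eps\downarrow0$,
$$
t_c(p,\nu_\eps)=\la_c\bigl(1-d\eps\Psi(p)+o(\eps)\bigr),
$$
where, with $B:=\Gamma(\frac{d+3}{d+1})(c_d\la_cb)^{-2/(d+1)}$,
$$
\Psi(p):=p^2\bigl(1-Bq^{-2/(d+1)}\bigr)+q^2\bigl(1-Bp^{-2/(d+1)}\bigr).
$$

(ii) Let $\eps=d^{-1}\log d$ and $\nu_d=\delta_1+\eps^{-2d/3}\delta_\eps$. Then as $d\to\infty$,
$$
\pi_d(1+\eps)^d\,t_c(p,\nu_d)\to1/\max(p,q).
$$
\end{theo}

For large $b$ we have $\Psi(1/4)>\Psi(1/2)$. So by (i), in every dimension there is a model with two diameters that percolates at $p=1/4$ and $p=3/4$ but not at $p=1/2$. By (ii), the effect need not be small: asymptotically the expected monotonicity is reversed on the whole of $(0,1/2)$, and (\ref{trivial}) becomes an equality.

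The mechanism is one of parity. A single small ball can bridge the gap between two large balls of the same type, but not between two of opposite type. Like pairs can thus have a longer reach than unlike pairs, and they are least common at $p=1/2$. Longer chains of small balls make the reach depend sharply on $p$, in a way that we can prescribe. Theorem \ref{th3} in Section \ref{secpert} converts information on reach into information on the critical intensity.

\paragraph{Remarks.}
\begin{enumerate}
\item The closest earlier work is that of {\L}uczak and Wierman \cite{LW}, who constructed graphs on which discrete AB percolation has multiple phase transitions. We know of no previous continuum example. In one-type percolation, Gou\'er\'e and Marchand \cite{GM} used paths alternating between large and small balls to show that constant radii are not optimal in high dimensions.
\item The proof of Theorem \ref{th3} uses differential inequalities in the manner of Aizenman and Grimmett \cite{AG}; for continuum versions see \cite{FPR,DP}. We compare pivotal probabilities by inserting points one at a time, and a similar device appears in \cite{CK}. The theorem is a rigorous local form of the excluded volume heuristic of \cite{Bal}.
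\item We do not settle whether $t_c(p,\delta_r)$ is monotone on $(0,1/2]$. Our results show that any proof of this must use the fact that the balls have equal size.
\end{enumerate}

{\em Notation.} We write $\|\cdot\|$ for the Euclidean norm and $x_+$ for $\max(x,0)$. Constants $C$ may change from line to line. We use the Mecke formula, the Margulis--Russo formula and the Harris--FKG inequality for Poisson processes; see \cite[Chapters 4, 19 and 20]{LP}.

\section{Perturbations of the Gilbert graph}\label{secpert}

Let $\cH_t$ be a homogeneous Poisson process of intensity $t$ in $\R^d$, with independent marks from a fixed law on a finite set. Let $\xi$ be an independent stationary marked Poisson process. An \emph{edge rule} is a symmetric, translation-invariant, $\{0,1\}$-valued function $e(x,y)$ of two marked points $x,y$ and of the part of $\xi$ within unit distance of $(x+y)/2$. We require that $e$ is non-decreasing in $\xi$ and vanishes when $\|x-y\|>2$. We also require that its mean over $\xi$ and the two marks is a function $g(\|x-y\|)$ of the distance. Define the \emph{mean range}
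$$
\rho:=\int_0^2g(s)\,ds.
$$
Let $\G_t$ be the graph on $\cH_t$ with edges given by $e$.

We also allow rare defects. Let $F_0$ be an increasing event determined by $\xi$ in $[-1,2)^d$, and let $F_z$, $z\in\Z^d$, be its translates. Form $\G_t^+$ from $\G_t$ by adding a vertex, called a \emph{defect}, at each $z$ for which $F_z$ occurs. Each defect is joined to all other vertices within $\ell^\infty$ distance $4$.

Given $\beta,w>0$, we make the following assumptions.
\begin{itemize}
\item[(a)] The marks fall into two classes, each of probability at least $\beta$, and $e(x,y)=1$ whenever $\|x-y\|\le1/2$ and the classes of $x$ and $y$ differ.
\item[(b)] $|g(s)-\1\{s\le1\}|\le w^2$ whenever $|s-1|\ge w$.
\item[(c)] $\P[F_0]\le w^2$.
\end{itemize}

\begin{theo}\label{th3}
There exist $C,w_0>0$, depending only on $d$ and $\beta$, with the following property. If (a)--(c) hold with $w\le w_0$, then $\G_t$ percolates for $t\ge\la_c\rho^{-d}+Cw^2$, and $\G_t^+$ does not percolate for $t\le\la_c\rho^{-d}-Cw^2$.
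\end{theo}

In this section constants depend only on $d$ and $\beta$. We take $w$ small and $t\in[\la_c/2,2\la_c]$. By (b) we have $|\rho-1|\le2w$.

Set $h(s):=\1\{s\le\rho\}$. For $\theta,\alpha\in[0,1]$, define an interpolating graph $\G$ as follows. Each pair of Poisson points independently uses the rule $h(\|x-y\|)$ with probability $\theta$, and the rule $e(x,y)$ otherwise. Each defect is independently retained with probability $\alpha$.

Fix $n\ge2$, and put $S_0:=[0,1)^d$ and $S_1:=\R^d\setminus[-n,n)^d$. A \emph{crossing} is a path from a vertex in $S_0$ to a vertex in $S_1$. Let $f(t,\theta,\alpha)$ be the probability that $\G$ has a crossing; this event depends only on a bounded region. Let $\iota(x)$ be the probability that $\G$ has no crossing but acquires one when a randomly marked point is added at $x$. Then $\partial_tf=\int\iota(x)\,dx$.

For $z\in\Z^d$ and $j=1,2,3$, let $V_j=V_j(z):=z+[-5j,5j+1)^d$. Say that a graph \emph{links} $V_3$ if, for each $i\in\{0,1\}$, either $V_3$ meets $S_i$ or there is a path from a vertex in $V_3$ to a vertex in $S_i$. Edges have $\ell^\infty$ length at most $4$, so a shortest such path avoids $V_2$ when $V_3$ does not meet $S_i$. Linking is therefore determined by the subgraph induced outside $V_2$. Let $W_z$ be the event that $\G$ links $V_3(z)$ but has no crossing.

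\begin{lemm}\label{lemins}
We have $\sum_z\P[W_z]\le C\,\partial_tf$.
\end{lemm}

\begin{proof}
Divide $V_3$ into half-open cubes of side $1/\lceil4\sqrt d\,\rceil$. List the products of a cube with a class of marks as $E_1,\dots,E_J$, and let $v_j$ be the measure of $E_j$ (volume times probability of the class). Then $J\le C$ and $v_j\ge1/C$.

Go through these sets in order. Whenever $E_j$ contains no point, insert one, distributed according to the normalised measure on $E_j$. By (a), at the end all vertices in $V_3$ lie in one component. If $V_3$ meets $S_i$, then one of the small cubes lies in $S_i$, and so this component has a vertex in $S_i$. Hence on $W_z$ there is a crossing at the end, and some step $j$ is the first to create one.

Just before step $j$, the law of the point process has density at most $\prod_{i<j}(1+1/(tv_i))\le C$ with respect to that of $\cH_t$. So step $j$ is the first to create a crossing with probability at most $Cv_j^{-1}\int_{V_3}\iota(x)\,dx$. Now sum over $j$ and $z$.
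\end{proof}

\begin{lemm}\label{lemdef}
If $\theta=0$, then $\partial_\alpha f\le Cw^2\partial_tf$.
\end{lemm}

\begin{proof}
Fix $z$, and consider $\G$ with the defect at $z$ suppressed. Let $L$ be the event that this graph links $V_3(z)$, and $A$ the event that it has no crossing. The contribution of $z$ to Russo's formula for $\partial_\alpha f$ is at most $\P[F_z\cap A\cap L]$.

Condition on everything except $\xi$ in $z+[-1,2)^d$. This determines the graph outside $V_2$, and hence determines $L$. Since $F_z$ is increasing and $A$ is decreasing, the Harris--FKG inequality gives
\begin{align*}
\P[F_z\cap A\cap L]&\le w^2\,\P[A\cap L],\\
\P[F_z^c\cap A\cap L]&\ge(1-w^2)\,\P[A\cap L].
\end{align*}
Also $F_z^c\cap A\cap L\subset W_z$. The result follows from Lemma \ref{lemins}.
\end{proof}

\begin{lemm}\label{lemrule}
If $\alpha=0$, then $|\partial_\theta f|\le Cw^2\partial_tf$.
\end{lemm}

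\begin{proof}
Add randomly marked points at $x$ and $y$. Let $P_{xy}$ be the event that the resulting graph has a crossing when the edge $xy$ is present, and none when it is absent. By Russo's formula and the Mecke formula,
\begin{equation}\label{russo}
\partial_\theta f=\frac{t^2}2\iint_{\|x-y\|\le2}\E\bigl[(h(\|x-y\|)-e(x,y))\1_{P_{xy}}\bigr]\,dx\,dy.
\end{equation}
We estimate the part of the integral with $x\in z+[0,1)^d$.

Let $W'$ be the event that the subgraph induced outside $V_2$ links $V_3$ but has no crossing. Then $P_{xy}\subset W'$. The event $W'$ is independent of the points in $V_2$, and of all the variables determining edges between points of $V_1$. On $W'$, if $V_2$ contains no point of $\cH_t$ then $W_z$ occurs. Hence
\begin{equation}\label{Wprime}
\P[W']\le C\,\P[W_z].
\end{equation}

Write $s=\|x-y\|$. If $|s-1|>2w$, then by (b) the integrand in (\ref{russo}) is at most $w^2\P[W']$ in absolute value. It remains to treat the \emph{shell} $|s-1|\le2w$, which has measure at most $Cw$.

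Define a reference graph by using the rule $\1\{\|x'-y'\|\le1\}$ for all pairs $x',y'$ lying in $V_1$, and leaving other pairs unchanged. Let $P^*_{xy}$ be the analogue of $P_{xy}$ for this graph; again $P^*_{xy}\subset W'$. The events $P_{xy}$ and $P^*_{xy}$ can differ only if the two graphs disagree on some pair in $V_1$ other than $\{x,y\}$. By (b) and the Mecke formula, the expected number of such pairs is at most $Cw$, and they are independent of $W'$. So replacing $P_{xy}$ by $P^*_{xy}$ changes the integral over the shell by at most $Cw^2\P[W']$.

A pair at distance at most $2$ that includes $x$ or $y$, or whose midpoint is within distance $2$ of $(x+y)/2$, lies in $V_1$. Therefore $P^*_{xy}$ is independent of $e(x,y)$, and the new integrand equals $(h(s)-g(s))\P[P^*_{xy}]$.

Next replace $y$ in $P^*_{xy}$ by $\hat y:=x+(y-x)/s$, which is within distance $2w$ of $y$. The event can change in two ways. First, some point of $\cH_t$ may lie within unit distance of just one of $y,\hat y$. This has probability at most $Cw$, independently of $W'$. Second, just one of $y,\hat y$ may lie in $S_0$, or in $S_1$. For given $y-x$, this happens for a set of $x$ of measure at most $Cw$. So the integral again changes by at most $Cw^2\P[W']$.

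Finally, $\P[P^*_{x\hat y}]$ is at most $\P[W']$ and depends only on $x$ and the direction of $y-x$. In polar coordinates it is multiplied by
$$
\int_{1-2w}^{1+2w}(h(s)-g(s))\,s^{d-1}\,ds.
$$
This is $O(w^2)$, because $\int_0^2(h-g)\,ds=0$, while $|h-g|\le w^2$ outside the shell and $s^{d-1}=1+O(w)$ inside it. Now use (\ref{Wprime}), sum over $z$, and apply Lemma \ref{lemins}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Integrating the inequalities of Lemmas \ref{lemdef} and \ref{lemrule} along line segments gives, for $t\in[2\la_c/3,3\la_c/2]$ and uniformly in $n$,
$$
f(t-Cw^2,1,0)\le f(t,0,0)\le f(t,0,1)\le f(t+2Cw^2,1,0).
$$
The outer terms refer to the Gilbert graph with distance parameter $\rho$, which by scaling has critical intensity $\la_c\rho^{-d}$. Each graph involved is locally finite and has a $\Z^d$-invariant law, so it percolates if and only if its crossing probability does not tend to zero as $n\to\infty$. The theorem follows, with a larger $C$, by monotonicity in $t$.
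\end{proof}

\section{Hubs and relays}\label{secrelay}

Fix $d$ and constants $c,D>0$, and let $\eps\downarrow0$. Suppose $\nu=\delta_1+\nu'$, where $\nu'$ is supported on $(0,D\eps]$ and has mass at most $\eps^{c-d}$. Call the balls of diameter $1$ \emph{hubs} and the others \emph{relays}. A \emph{chain} between two hubs is a path in $G(t,p,\nu)$ joining them through relays only.

Given $t\le2\la_c$, let $\cH_t$ be the process of hub centres, marked by type, and let $\xi$ be the process of relays. Fix an integer $N>(d+2)/c$. Set $e(x,y)=1$ if the hubs at $x,y$ are adjacent, or are joined by a chain of at most $N$ relays. Let $F_z$ be the event that there are $N+1$ distinct relays, each meeting the next, with the first centred in $z+[0,1)^d$.

\begin{lemm}\label{lemred}
For small $\eps$, the function $e$ is an edge rule, $g(s)=0$ for $s>1+ND\eps$, and $\P[F_0]\le\eps^2$. If $\G_t$ percolates then so does $G(t,p,\nu)$. If $G(t,p,\nu)$ percolates then so does $\G_t^+$.
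\end{lemm}

\begin{proof}
The relays in a chain of at most $N$ relays are centred within distance $1/2+ND\eps$ of both hub centres, and hence of their midpoint. The Mecke formula gives $\P[F_0]\le C\eps^{-d}(C\eps^c)^{N+1}\le\eps^2$. Each edge of $\G_t$ corresponds to a path in $G(t,p,\nu)$. This proves all but the last assertion.

For that, take an infinite self-avoiding path in $G(t,p,\nu)$. A run of at most $N$ relays between two hubs gives an edge of $\G_t$. In a longer run, finite or infinite, every relay belongs to a block of $N+1$ consecutive relays, so it is centred within $\ell^\infty$ distance $3/2$ of a defect. The defects obtained from successive relays coincide or are adjacent, and a hub at either end of the run is adjacent to the corresponding defect. So $\G_t^+$ has an unbounded component.
\end{proof}

We need two geometric estimates. Suppose two balls of equal radius $R\ge1/2$ have centres at distance $2R-h$, with $0\le h\le 2R$. Their intersection contains a cone of height $h/2$ and base radius $\sqrt{h/4}$, so its volume is at least
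\begin{equation}\label{cone}
\pi_{d-1}(h/4)^{(d-1)/2}h/(2d).
\end{equation}

The second estimate counts chains. Set $M:=\eps^{-(d-1)/2}$. Consider hubs whose centres are at distance $1+\eps\gamma$, and a sequence of $j$ balls of fixed scaled diameters $D_1,\dots,D_j$ (that is, of diameters $\eps D_l$). Put $r_l:=(D_l+D_{l+1})/2$ and
\begin{equation}\label{Jdef}
J(h):=\int\Bigl(h-\sum_{l<j}\sigma_l\Bigr)_+^{(d+1)/2}\prod_{l<j}\pi_{d-1}\bigl(\sigma_l(2r_l-\sigma_l)\bigr)^{(d-1)/2}d\sigma_l,
\end{equation}
where $\sigma_l$ ranges over $[0,2r_l]$. For $j=1$ this means $J(h)=h_+^{(d+1)/2}$. Call the sequence \emph{forward} if its centres have increasing coordinates along the axis from the first hub to the second.

\begin{lemm}\label{lemvol}
Consider the set of positions of the $j$ centres for which the first ball meets the first hub, each ball meets the next, and the last meets the second hub. Uniformly for bounded $\gamma$, its Lebesgue measure is
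$$
\eps^{dj}M\bigl(c_dJ(D_1+\dots+D_j-\gamma)+o(1)\bigr).
$$
For forward sequences the same holds with each $\sigma_l$ restricted to $[0,r_l]$.
\end{lemm}

\begin{proof}
Rescale space by $1/\eps$, so that hubs have radius $R=1/(2\eps)$. The step from the $l$th centre to the next lies in a ball of radius $r_l$. Write its axial coordinate as $r_l-\sigma_l$. Integrating out its other coordinates gives the $l$th factor in (\ref{Jdef}).

Given the steps, the first centre must lie in the intersection of two balls of radii $R+O(1)$. These overlap to depth $h'+O(\eps)$, where $h':=\sum D_l-\gamma-\sum\sigma_l$. At displacement $v\in\R^{d-1}$ from its own axis, the intersection has thickness $(h'-\|v\|^2/R)_++o(1)$, and it is confined to $\|v\|=O(\sqrt R)$. Integrating over $v$ gives volume $M(c_d(h')_+^{(d+1)/2}+o(1))$.
\end{proof}

\section{Many sizes: proof of Theorem \ref{th1}}\label{secmany}

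Throughout this section $u:=pq$ and $z(u):=u^{-1/(d+1)}$. Two given hubs have the same type with probability $1-2u$. Fix $a_1,\dots,a_n\in(0,1]$ with $a_1=1$, and $\kappa_1,\dots,\kappa_n>0$. Define
$$
\ell(u):=\max_{i\le n}\,(a_i-\kappa_iz(u))_+,\qquad\Phi(p):=(1-2u)\ell(u),
$$
with $\ell(0):=0$.

\begin{prop}\label{prop1}
Let $I\subset(0,1)$ be compact with $\Phi>0$ on $I$, and let $\delta>0$. There exist $m\in\N$ and finitely supported measures $\nu_\eps$ such that for all small $\eps$,
\begin{align*}
t_c(p,\nu_\eps)&\ge\la_c\bigl(1-d\eps(m+\Phi(p)+3\delta)\bigr),\qquad p\in[0,1],\\
t_c(p,\nu_\eps)&\le\la_c\bigl(1-d\eps(m+\Phi(p)-3\delta)\bigr),\qquad p\in I.
\end{align*}
\end{prop}

We shall arrange that unlike hubs are joined across gaps of up to about $\eps m$, and like hubs across gaps of up to about $\eps(m+\ell(u))$. We may assume that $\delta<\ell(u)$ for all $p\in I$.

Let $k$ be a large even integer, to be fixed before $\eps$. Set
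$$
m:=2k+1,\qquad P:=(k+1)(d+1)/2,\qquad\eta:=M^{-1/m},
$$
and
$$
\nu_\eps:=\delta_1+\la_c^{-1}\eps^{-d}\Bigl(\eta\,\delta_\eps+\eta^{k+1}\sum_{i=1}^nb_i\,\delta_{\eps(k+1+a_i)}\Bigr),
$$
with constants $b_i>0$ specified below. Thus there are \emph{small} relays, and \emph{big} relays of $n$ kinds. Section \ref{secrelay} applies, and we take $N\ge k+1$. We consider only $t=\la_c+O(\eps)$. All error terms are uniform in such $t$, in bounded $\gamma$, and in $p$; for lower bounds on connection probabilities we restrict to $p\in I$.

The \emph{pattern} of a chain is its sequence of relay kinds. Give a small relay weight $1$ and a big relay weight $k+1$. The \emph{weight} of a pattern is the sum of these weights, and its \emph{length} $\Lambda$ is the sum of its diameters divided by $\eps$. A chain cannot span a gap $\eps\gamma$ with $\gamma>\Lambda$.

Like hubs require an odd number of relays, and unlike hubs an even number. Suppose a pattern has the right parity, and let $\tau$ be the probability that independent types alternate as required. By Lemma \ref{lemvol}, the mean number of chains with this pattern is
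\begin{equation}\label{mean}
\tau\,\eta^{\,\mathrm{weight}-m}\Bigl(\prod b_i\Bigr)\bigl(c_dJ(\Lambda-\gamma)+o(1)\bigr),
\end{equation}
where the product runs over the big relays in the pattern.

Call a pattern \emph{marginal} if it consists of $k$ small relays and one big one, in any order. If the big relay is of kind $i$, the pattern has weight $m$ and length $m+a_i$. It can join only like hubs, and then $u^{k/2+1}\le\tau\le u^{k/2}$.

For a marginal pattern, define $J^0$ by replacing $2r_l-\sigma_l$ with $2r_l$ in (\ref{Jdef}) and integrating over all $\sigma_l\ge0$. By homogeneity,
$$
J^0(h)=A_k\Bigl(\prod_l r_l\Bigr)^{(d-1)/2}h^P,\qquad h\ge0,
$$
with $A_k$ depending only on $k$ and $d$. Clearly $J\le J^0$. Suppose $0\le h\le1$. Since all $r_l\ge1$, only forward sequences contribute to $J(h)$, and $\prod(1-\sigma_l/(2r_l))\ge1/2$ wherever the integrand is non-zero. So $J(h)\ge2^{-d}J^0(h)$.

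Choose $b_i$ so that, for the marginal pattern starting with a big relay of kind $i$,
\begin{equation}\label{bdef}
b_ic_dJ^0(h)=(h/\kappa_i)^P.
\end{equation}
Moving the big relay to another position multiplies $J^0$ by at most $k^d$. Note also that $z(u)^{-P}=u^{(k+1)/2}$.

\begin{lemm}\label{lemup}
If $k$ is large enough, then for all $p\in[0,1]$,
$$
\int_0^\infty g(1+\eps\gamma)\,d\gamma\le m+\Phi(p)+2\delta+o(1).
$$
\end{lemm}

\begin{proof}
The integrand vanishes outside a fixed bounded interval, and $[0,m]$ contributes at most $m$. Let $\gamma>m$. There are finitely many patterns with at most $N$ relays, and by (\ref{mean}) those of weight greater than $m$ contribute $o(1)$. A pattern of weight at most $m$ has at most one big relay, so its length exceeds $m$ only if it is marginal. Hence we need only consider like hubs, marginal chains, and $\gamma\le m+1$.

Choose $u_0\in(0,1/4]$ with $\kappa_iz(u_0)\ge1$ for all $i$, and put $\tilde u:=\max(u,u_0)$. Then $\ell(\tilde u)=\ell(u)$. Suppose $\gamma\ge m+\ell(u)+\delta$. Whenever $h:=m+a_i-\gamma$ is positive, it satisfies $h\le1$ and $h+\delta\le\kappa_iz(\tilde u)$, so $h/(\kappa_iz(\tilde u))\le1/(1+\delta)$. By (\ref{mean}) and (\ref{bdef}), the mean number of marginal chains is at most
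$$
n(k+1)k^d\,u_0^{-1/2}(1+\delta)^{-P}+o(1).
$$
For large $k$ this is at most $\delta+o(1)$. So the integral over $\gamma>m$ is at most $(1-2u)(\ell(u)+\delta)+\delta+o(1)$.
\end{proof}

\begin{lemm}\label{lemlow}
If $k$ is large enough, then for all $p\in I$,
$$
\int_0^\infty g(1+\eps\gamma)\,d\gamma\ge m+\Phi(p)-2\delta-o(1).
$$
\end{lemm}

\begin{proof}
Fix the types of the hubs, and let $Z$ count the forward chains with a given pattern. Two distinct such chains have different sets of relays. If they share a relay, all relays of the second lie within distance $O(\eps)$ of those of the first, in a region containing $O(\eta)$ relays on average. By the Mecke formula,
$$
\E[Z^2]\le(\E Z)^2+(1+O(\eta))\,\E Z.
$$
So for small $\eps$, Chebyshev's inequality gives $\P[Z=0]\le2/\E Z$.

Take unlike hubs with $0\le\gamma\le m-\delta$. Use the pattern consisting of a big relay of kind $1$ followed by $k-1$ small relays. It has an even number of relays, length $m$ and weight $m-1$. So $\E Z\to\infty$ by the forward version of (\ref{mean}), and the hubs are joined with probability $1-o(1)$.

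Now take like hubs with $0\le\gamma\le m+\ell(u)-\delta$. Choose $i$ with $\ell(u)=a_i-\kappa_iz(u)$, and use the marginal pattern starting with kind $i$. Then
$$
\Lambda-\gamma\ge h_0:=\kappa_iz(u)+\delta,
$$
and $h_0=a_i-\ell(u)+\delta\le1$. The forward version of $J$ is non-decreasing, so (\ref{mean}) and (\ref{bdef}) give
$$
\E Z\ge2^{-d}u^{k/2+1}(h_0/\kappa_i)^P-o(1)\ge2^{-d}u^{1/2}(1+\delta)^P-o(1).
$$
For large $k$ and then small $\eps$, this exceeds $2(m+1)/\delta$ for all $p\in I$. The hubs are then joined with probability at least $1-\delta/(m+1)$.

The integral is therefore at least $2u(m-\delta)+(1-2u)(m+\ell(u)-2\delta)-o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Fix $k$ as in Lemmas \ref{lemup} and \ref{lemlow}. We apply Theorem \ref{th3} with $w$ a large constant multiple of $\eps$. Assumption (c), and assumption (b) for $s>1$, follow from Lemma \ref{lemred}.

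For the first inequality, enlarge the rule $e$ by joining all hubs whose centres are at distance at most $1$. Then (b) holds. So does (a), with $\beta=1/2$ for every $p$, if we append a fair coin to each mark and let it determine the class. By Lemma \ref{lemup}, the enlarged rule has
$$
\rho\le1+\eps(m+\Phi(p)+2\delta+o(1)).
$$
By Theorem \ref{th3} and Lemma \ref{lemred}, there is no percolation at $t=\la_c(1-d\eps(m+\Phi(p)+3\delta))$ when $\eps$ is small.

For the second inequality let $p\in I$, and use $e$ itself with the types as classes. Then (a) holds with $\beta$ depending only on $I$. Consider like hubs with centres at distance at most $1$. By (\ref{cone}), the mean number of small relays of the other type meeting both is at least a constant times $\eta M=\eta^{-2k}$. So $g(s)\ge1-\eps^2$ for $s\le1$ and small $\eps$. Hence (b) holds, and Lemma \ref{lemlow} gives
$$
\rho\ge1+\eps(m+\Phi(p)-2\delta-o(1)).
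$$
By Theorem \ref{th3} and Lemma \ref{lemred}, there is percolation at $t=\la_c(1-d\eps(m+\Phi(p)-3\delta))$ when $\eps$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By symmetry, $\phi$ is a continuous function of $u\in[0,1/4]$. Choose a polynomial $Q$ with $|Q(u)-\phi(p)|\le\delta/3$ for all $p$. For small enough $\zeta>0$, the function
$$
H(u):=\frac{1-\zeta Q(u)}{1-2u}
$$
has $H$, $H'$ and $H''$ all positive on $[0,1/4]$. Then $T(z):=H(z^{-(d+1)})$ is positive and convex, with negative derivative, on $[4^{1/(d+1)},\infty)$. Its tangent lines lie below it and have the form $a'-\kappa'z$ with $a',\kappa'>0$.

Choose finitely many tangents $a_i'-\kappa_i'z$ whose maximum is positive and within $\zeta\delta/3$ of $T$ on the compact set $\{z(pq):p\in I\}$. Number them so that $a:=a'_1$ is the largest intercept. Put $a_i:=a'_i/a$ and $\kappa_i:=\kappa'_i/a$. The resulting function $\Phi$ is positive on $I$, and
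\begin{align*}
a\Phi(p)&\le1-\zeta Q(u),&&p\in[0,1],\\
a\Phi(p)&\ge1-\zeta Q(u)-\zeta\delta/3,&&p\in I.
\end{align*}
Apply Proposition \ref{prop1} with $\zeta\delta/(9a)$ in place of $\delta$. For small $\eps$, set
$$
t_0:=\la_c\bigl(1-d\eps(m+1/a)\bigr),\qquad s:=\la_cd\eps\zeta/a.
$$
Then $(t_c(p,\nu_\eps)-t_0)/s$ is at least $Q(u)-\delta/3$ on $[0,1]$, and at most $Q(u)+2\delta/3$ on $I$. This proves the theorem.
\end{proof}

\section{Two sizes: proof of Theorem \ref{th2}}\label{sectwo}

\begin{proof}[Proof of (i)]
Use the rule of Section \ref{secrelay} with the types as classes, and let $t=\la_c+O(\eps)$. Fix $\gamma\in\R$. By Lemma \ref{lemvol}, the mean number of chains with $j\ge2$ relays between hubs at distance $1+\eps\gamma$ is $O(M^{1-j})$, which tends to zero.

The number of one-relay chains between two A-hubs is Poisson, with mean tending to $q\psi(\gamma)$, where $\psi(\gamma):=c_d\la_cb(1-\gamma)_+^{(d+1)/2}$. For two B-hubs the limit is $p\psi(\gamma)$. Hence
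$$
g(1+\eps\gamma)\to2pq\1\{\gamma\le0\}+p^2(1-e^{-q\psi(\gamma)})+q^2(1-e^{-p\psi(\gamma)}).
$$
By (\ref{cone}), there is $c'>0$ such that
$$
1-g(1+\eps\gamma)\le\exp(-c'|\gamma|^{(d+1)/2}),\qquad-1/\eps\le\gamma\le0.
$$
Together with Lemma \ref{lemred}, this gives (b) and (c) with $w=\eps\log(1/\eps)$. It also allows us to use dominated convergence in
$$
\frac{\rho-1}\eps=\int_{-1/\eps}^\infty\bigl(g(1+\eps\gamma)-\1\{\gamma\le0\}\bigr)\,d\gamma.
$$
Since $\int_{-\infty}^1e^{-q\psi(\gamma)}d\gamma=Bq^{-2/(d+1)}$, the limit is $\Psi(p)$. As $w^2=o(\eps)$, the result follows from Theorem \ref{th3} and Lemma \ref{lemred}.
\end{proof}

For part (ii) we use two known results. The first is that $\pi_d\la_c\to1$ as $d\to\infty$ \cite{PenHD}. The second is a case of \cite[Theorem 1.3]{LSS}. Suppose that in a countable family of Bernoulli variables, each is independent of the family of those outside its neighbourhood in some graph, and each neighbourhood has at most $\Delta$ members, counting the variable itself. If each variable vanishes with probability at most $\delta^\Delta$, where $\delta\le1/2$, then the family dominates independent Bernoulli variables with parameter $(1-\delta)^2$.

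\begin{proof}[Proof of (ii)]
Assume $q\ge p$. Fix $\tau>0$ and take $t=\tau/(\pi_d(1+\eps)^d)$, so that $t\pi_d\sim\tau/d$. We show that for large $d$ there is no percolation if $q\tau<1$, and that there is percolation if $q\tau>1$.

Suppose first that $q\tau<1$. A relay meets at most $\eps^{d/3}<1$ other relays on average, so there is no infinite path of relays. An infinite self-avoiding path must therefore visit infinitely many hubs. Successive hubs $x,y$ on it satisfy one of the following:
\begin{itemize}
\item $\|x-y\|\le1$;
\item they have the same type and $\|x-y\|\le1+\eps$;
\item $1<\|x-y\|\le1+j\eps$ and they are joined by a chain of $j\ge2$ relays.
\end{itemize}
The chains used in the third case are disjoint. In that case the first relay is centred within $1/2+j\eps$ of both $x$ and $y$, and hence within $(j\eps(1+j\eps))^{1/2}$ of their midpoint. Using $t\pi_d\le1$, the mean number of choices of $y$ and the chain, given $x$, is at most
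$$
(1+j\eps)^d\,\eps^{-2dj/3}\,\eps^{d(j-1)}\bigl(j\eps(1+j\eps)\bigr)^{d/2}\le\bigl(j^2\eps^{j/3-1/2}\bigr)^d\le(4\eps^{1/12})^{jd}.
$$
By the Mecke formula, the mean number of such sequences of $n$ steps starting in a unit cube is at most
$$
t\Bigl(t\pi_d+q\tau+\sum_{j\ge2}(4\eps^{1/12})^{jd}\Bigr)^n.
$$
The quantity in brackets tends to $q\tau<1$ as $d\to\infty$. So for large $d$ there is no percolation.

Now suppose $q\tau>1$. Put $\sigma:=1/(d\log d)$ and $r:=1+\eps-\sigma$, so that $(r/(1+\eps))^d\to1$. Divide space into cubes of side $d^{-1/2}$. Call a cube \emph{good} if, for every $x$ in it and every $y$ with $\|x-y\|\le r$, some A-relay meets both of the balls of unit diameter centred at $x$ and $y$.

To bound the probability of failure, round $x$ and $y$ to points $x',y'$ of a grid, moving each by at most $\sigma/8$. For a given cube this gives $d^{O(d)}$ pairs. It suffices that for each pair an A-relay is centred within distance $(1+\eps)/2-\sigma/8$ of both $x'$ and $y'$. The two balls of this radius overlap to depth at least $\sigma/2$. By (\ref{cone}), the mean number of A-relays centred in their intersection is at least
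$$
pt\,\eps^{-2d/3}\,\pi_{d-1}(\sigma/8)^{(d-1)/2}\sigma/(4d)=d^{\,d/6+o(d)}.
$$
So for large $d$, a cube fails to be good with probability at most $\exp(-d^{d/7})$.

Goodness depends only on relays centred within unit distance of the cube. We may thus take $\Delta\le4^d\pi_dd^{d/2}\le C^d$, with $C$ absolute. Taking $\delta=1/d$, we find that the good cubes dominate an independent selection of cubes with parameter $\alpha:=(1-1/d)^2$. They are also independent of the hubs.

The mean number $v$ of B-hubs in a cube tends to zero, since $\pi_d\ge2^dd^{-d/2}$. A cube is selected and contains a B-hub with probability $\alpha(1-e^{-v})\ge v':=\alpha v(1-v)$, and $v'\ge1-e^{-v'}$. Also, conditionally on being non-zero, a Poisson variable of mean $v$ dominates one of mean $v'$. Hence the B-hubs in good cubes dominate a Poisson process of intensity $qt\,v'/v=(1-o(1))qt$.

Any two of these hubs with centres within distance $r$ are joined through an A-relay. Since $qt\pi_dr^d\to q\tau>1$ and $\pi_d\la_c\to1$, there is percolation for all large $d$.
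\end{proof}

\end{document}
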